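\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathscr E}
\newcommand{\X}{\mathscr X}
\newcommand{\HH}{\mathscr H}
\newcommand{\RR}{\mathscr R}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Steady fall of an elastic body of arbitrary shape\\ in a Navier--Stokes liquid at arbitrary Galileo number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

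\begin{abstract}
\noindent
A rigid body of any shape and weight can fall steadily through a Navier--Stokes liquid, by theorems of Weinberger and Serre. For a nonlinearly elastic body, Bemelmans, Galdi and Kyed proved existence for small data, under a nondegeneracy or symmetry condition on the shape. We remove the condition on the shape and the smallness of the flow. For every elastic body, steady falls exist at all weights up to one at which the maximal strain reaches a fixed level. This level does not depend on the stiffness or on the viscosity. In particular, a steady fall exists at every Galileo number $G$ if the stiffness is at least $C(G+G^5)$. We also treat incompressible bodies under gravity and buoyancy.

The proof adapts the Lipschitz domain correction of Muha, Ne\v{c}asov\'a, Pokorn\'y, Trifunovi\'c and Webster. We combine it with an estimate in which the highest derivatives of the shape are multiplied only by the wall traction, and with the Lefschetz fixed point theorem, which selects the orientation.

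\vskip.15cm
\noindent{\em Keywords}: fluid-structure interaction, steady free fall, nonlinear elasticity, Navier--Stokes equations, exterior domain, large data
\vskip.15cm
\noindent{\em 2020 MSC}: 74F10, 35Q30, 35R35, 74B20, 76D03
\end{abstract}

\section{The Model}\label{sec:model}

An elastic body moves freely, under a constant force per unit mass, in a viscous incompressible liquid that fills the rest of $\R^3$. Its stress-free configuration is a bounded domain $\B$, with density $\rho$. We write $B_r$ for the ball of radius $r$ about the origin. Units are chosen so that $\overline\B\subset B_{1/2}$ and the liquid has density and viscosity one. Two parameters remain: the magnitude $G>0$ of the force per unit mass (the \emph{Galileo number}) and the \emph{stiffness} $\kappa>0$.

A motion is called steady if it is independent of time in some frame that moves with a constant rigid velocity
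$$V(y)=\xi+\omega\times y .$$
The vectors $\xi,\omega$ are unknown, and so is the direction $g$ of the force in this frame. The force is constant in the inertial frame exactly when
\begin{equation}\label{orient}
\omega\times g=0,\qquad g\in S^2 .
\end{equation}

The deformation of the body is $\chi(x)=x+d(x)$, with gradient $F=I+\nabla d$. For $z=(d,\pi)$, where $\pi$ is a scalar function, the first Piola--Kirchhoff stress is $\kappa\,\mathbb P(z)$, where
$$\mathbb P(z):=\partial_FW(x,F)-\pi\cof F .$$
A point at rest in the frame has acceleration $\omega\times V$, so
\begin{equation}\label{solid}
-\kappa\divg\mathbb P(z)=\rho\,\big(Gg-\omega\times V\circ\chi\big)\quad\text{in }\B .
\end{equation}
We treat two cases together and distinguish them by a parameter $\beta$:
\begin{equation}\label{cases}
\begin{cases}
\beta=0:\quad \pi=0 &\text{(compressible body, force acting on the body only)},\\
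\beta=1:\quad \det F=1&\text{(incompressible body, gravity acting on body and liquid)}.
\end{cases}
\end{equation}
The first case is the model of \cite{BGK}. In the second, the ambient pressure changes in time as the body sinks, but this change is uniform in space and is absorbed by the multiplier $\pi$.

The liquid occupies $\Omega=\R^3\setminus\chi(\overline\B)$. Let $u$ be its absolute velocity, expressed in the moving frame, and $p$ its pressure without the hydrostatic part. With $\mathbb Du=\frac12(\nabla u+\nabla u^T)$ and $\mathbb T(u,p)=2\mathbb Du-pI$,
\begin{equation}\label{fluid}
\begin{cases}
(u-V)\cdot\nabla u+\omega\times u=\divg\mathbb T(u,p),\quad \divg u=0&\text{in }\Omega,\\
u=V&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and $u,p$ vanish at infinity. If $n$ is the outer normal of $\B$, the tractions balance when
\begin{equation}\label{coupling}
\kappa\,\mathbb P(z)n=\big[\mathbb T(u,p+\beta G\,g\cdot y)\circ\chi\big]\cof F\,n\quad\text{on }\partial\B .
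\end{equation}

\begin{assumption}\label{ass}
The body has the following properties.
\begin{itemize}
\item The boundary $\partial\B$ is connected and of class $C^2$, and $\rho\in L^\infty(\B)$ is positive.
\item The energy $W$ is smooth on $\overline\B\times\{\det F>0\}$, and $W(x,QF)=W(x,F)$ for $Q\in SO(3)$.
\item $\partial_FW(x,I)=0$, and $\mathbb C(x):=\partial_F^2W(x,I)$ satisfies $\mathbb CH:H\ge c|H+H^T|^2$ for some $c>0$ and all $H\in\R^{3\times3}$.
\end{itemize}
\end{assumption}
This includes St.~Venant--Kirchhoff and neo-Hookean materials. The body may be inhomogeneous and anisotropic.

\section{Steady falls and main result}\label{sec:main}

We use two measures for the size of $z=(d,\pi)$:
$$|z|_0:=\|\nabla d\|_{L^\infty(\B)}+\|\pi\|_{L^\infty(\B)},\qquad |z|_1:=\|d\|_{W^{2,6}(\B)}+\|\pi\|_{W^{1,6}(\B)} .$$
We call $|z|_0$ the \emph{maximal strain}. For $\beta=1$ it includes the pressure in the solid, measured in units of the stiffness.

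\begin{definition}\label{def:fall}
A steady fall with parameters $(G,\kappa)$ is a collection $(u,p,z,V,g)$ such that:
\begin{enumerate}
\item $|z|_1<\infty$, and $\chi$ is an orientation preserving $C^1$ embedding of $\overline\B$;
\item $u\in W^{2,6}_{loc}(\overline\Omega)$ and $p\in W^{1,6}_{loc}(\overline\Omega)$;
\item $u\in L^6(\Omega)$, $\nabla u\in L^2(\Omega)$ and $p\in L^3(\Omega)$;
\item equations \eqref{orient}--\eqref{coupling} hold.
\end{enumerate}
\end{definition}

\begin{theorem}[\textbf{Main result}]\label{main}
Suppose that Assumption \ref{ass} holds and $\beta\in\{0,1\}$. There are $\delta_0,C_0>0$, depending only on $\B,\rho,W$, with the following property. For every $\kappa>0$ and $\delta\in(0,\delta_0]$ there is $G_*\in(0,\infty)$ such that:
\begin{enumerate}
\item for every $G\in(0,G_*]$ there is a steady fall with
\begin{equation}\label{main:est}
|z|_0\le\delta,\qquad \|\nabla u\|_{L^2(\Omega)}\le C_0G,\qquad \kappa|z|_1\le C_0(G+G^5);
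\end{equation}
\item for $G=G_*$ this fall can be chosen with $|z|_0=\delta$;
\item $C_0^{-1}G_*\le\kappa\delta\le C_0(G_*+G_*^5)$.
\end{enumerate}
In particular, for every $G>0$ a steady fall exists whenever $\kappa\ge\kappa_0(G):=C_0\delta_0^{-1}(G+G^5)$.
\end{theorem}

The next statement relates these solutions to the rigid theory, and shows that large $G$ forces a large Reynolds number $|\xi|+|\omega|$.

\begin{proposition}\label{limits}
The steady falls constructed for Theorem \ref{main} have the following properties.
\begin{enumerate}
\item If $G$ and $\delta$ are fixed and $\kappa\to\infty$, then $|z|_1\to0$, and a subsequence of $(u,V,g)$ converges weakly to a weak steady fall of the rigid body $\B$.
\item If $\int_\B\rho\ne\beta|\B|$, then $|\xi|+|\omega|\to\infty$ along every sequence of these falls with $G\to\infty$.
\end{enumerate}
\end{proposition}

Let us comment on the statement and on the main steps of the proof.

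\begin{enumerate}
\item \textbf{Range of weights.} Some restriction linking $G$ and $\kappa$ is necessary at a given strain. Multiply \eqref{solid} by $g$, integrate and use \eqref{orient}. This gives $G\int_\B\rho=-\kappa\int_{\partial\B}\mathbb P(z)n\cdot g$, so every steady fall with $|z|_0\le\delta\le\delta_0$ has $G\le C\kappa\delta$. The power $5$ is probably not optimal. However, item 2 of the theorem shows that the interval of existence is not limited by this estimate: it extends to a weight at which a steady fall actually has strain $\delta$.

\item \textbf{Domain correction.} Following \cite{MNPTW}, we rescale the displacement whenever its Lipschitz norm exceeds a barrier, and solve for the flow around the corrected body. All geometric constants are then uniform. In \cite{MNPTW} the correction is removed afterwards by taking the stiffness large. Here we also make $G$ an unknown, which decreases when the strain exceeds half of the barrier. The correction is then inactive at every fixed point.

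\item \textbf{No gain of regularity.} A fourth-order plate smooths its load enough to make the coupling compact. A three-dimensional solid does not: a $W^{2,6}$ deformation produces a traction that returns only a $W^{2,6}$ deformation. Moreover, the correction does not control this norm. Proposition \ref{tame} shows that $|z|_1$ enters the estimate of the fluid load multiplied only by the maximum of the wall traction. By \eqref{coupling} this maximum is $O(\kappa\delta)$, however fast the flow is. This is why $\delta_0$ does not depend on $G$ or $\kappa$.

\item \textbf{Orientation.} We do not perturb a given rigid fall. The direction $g$ ranges over the whole sphere, and \eqref{orient} follows because $S^2$ has nonzero Euler characteristic. Neither uniqueness nor nondegeneracy of the flow is needed.
\end{enumerate}

\begin{remark}[Scope]
We make no claim about strains above $\delta_0$, or about uniqueness or stability. The falls may be screw motions with $\omega\neq0$, as they may be for rigid bodies.
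\end{remark}

\section{Literature review}

The existence of a steady fall for a rigid body in a Navier--Stokes liquid is due to Weinberger \cite{Wein} and Serre \cite{Serre}; see also the survey \cite{GaldiH}. These results need no smallness. We take from this theory the weak formulation with test functions that are rigid on the body, and the idea of finding the orientation by a topological argument on the sphere.

For elastic solids, the stationary theory has been perturbative. Grandmont \cite{Gra} coupled the Navier--Stokes equations to a St.~Venant--Kirchhoff solid in a bounded region, for small data. Galdi and Kyed \cite{GK} treated slow flow past an elastic body that is held in place. The closest work to ours is the memoir of Bemelmans, Galdi and Kyed \cite{BGK}. They formulated the problem of Section \ref{sec:model} with $\beta=0$ for a St.~Venant--Kirchhoff body, and proved existence under two kinds of hypotheses. The physical parameters must satisfy smallness conditions. In addition, the reference configuration must have a suitable symmetry or an \emph{isolated orientation}, which is a nondegeneracy condition on its rigid fall in the Stokes approximation. Isolated orientations need not exist. For example, a homogeneous body invariant under $x\mapsto-x$ falls steadily in Stokes flow in every orientation. The comparison with the rigid theory leaves the following question.

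\vskip.15cm
\noindent\textit{Does an elastic body of arbitrary shape have a steady fall, and does it have one when the flow is not slow?}
\vskip.15cm

\noindent Theorem \ref{main} answers both parts affirmatively for strains up to $\delta_0$. To our knowledge, the result for arbitrary shapes is new even for small $G$, and no existence theorem was available for $\beta=1$.

Our starting point is the work of Muha, Ne\v{c}asov\'a, Pokorn\'y, Trifunovi\'c and Webster \cite{MNPTW}. They introduced the Lipschitz domain correction to construct steady compressible flows, with large inflow, over a stiff clamped plate. Other ingredients also have precedents. Invading domains go back to Leray and are used in \cite{GK,BGK}. Solving a traction problem modulo rigid loads, and then removing these by the balance laws, is a classical device; see \cite{Ciarlet,BGK}. Flattening a boundary of small Lipschitz constant by a variable mollification is familiar from the multiplier theory of Maz'ya and Shaposhnikova \cite{MS}. The new elements are the estimate by the wall traction and its use in a fixed point scheme that determines shape, weight and orientation together.

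\section{Construction of solutions on a corrected domain}

Let $\RR$ be the six-dimensional space of rigid velocity fields. Let $\X$ be the space of $z=(d,\pi)$ with $|z|_1<\infty$, with $d$ orthogonal to $\RR$ in $L^2(\B)$, and with $\pi=0$ if $\beta=0$. It is a reflexive Banach space under $|\cdot|_1$. On $\X$ we have $\|d\|_{C^1}\le C|z|_0\le C|z|_1$, and weak convergence implies convergence in $|\cdot|_0$.

Fix $\kappa>0$ and $\delta\in(0,\delta_0]$. The \emph{correction} of $z\in\X$ is
\begin{equation}\label{cor}
[z]_{cor}:=\frac{z}{\max\{1,|z|_0/(2\delta)\}} .
\end{equation}
Thus $|[z]_{cor}|_0\le2\delta$, with equality whenever $[z]_{cor}\ne z$.

\medskip
\noindent\textit{Notation.} Constants $C,C_1,\dots$ depend only on $\B,\rho,W$. In particular, they do not depend on $\delta,\kappa,G$ or on the parameter $L$ below. We decrease $\delta_0$ finitely many times, each time in terms of such constants. We put $\E=\R^3\setminus\overline\B$ and $\E_r=\E\cap B_r$.

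\subsection{Preliminaries: extension, linear theory, a fixed point lemma}

Let $d\mapsto\bar d$ be a linear extension operator from $\B$ to $\R^3$, bounded in $W^{1,\infty}$ and $W^{2,6}$, with $\bar d$ supported in $B_{1/2}$. Let $\eta\in C_c^\infty(B_1)$ be a radial mollifier. For $4\le L<\infty$ let $\bar d_L$ be the mollification of $\bar d$ at scale $1/L$, and put $\bar d_\infty=\bar d$.

Fix a function $\lambda:\R^3\to[0,\frac14]$ with Lipschitz constant at most $\frac12$ that is comparable to $\min\{1,\operatorname{dist}(\cdot,\B)\}$. We choose it of class $C^2$ on $\overline\E$, with bounded derivatives. Define
\begin{equation}\label{Theta}
\Theta(x)=\Theta_{z,L}(x):=x+\int_{B_1}\bar d_L\big(x+\lambda(x)x'\big)\eta(x')\,dx' .
\end{equation}
For $L=\infty$ we have $\Theta=\chi$ on $\overline\B$. For $L<\infty$ the map $\Theta$ is $C^2$ on $\overline\B$ and on $\overline\E$.

\begin{lemma}\label{ext}
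Let $z\in\X$, $|z|_0\le2\delta$ and $L\in[4,\infty]$. Then $\Theta$ is a $C^1$ diffeomorphism of $\R^3$, equal to the identity outside $B_1$, and $\|\Theta-\mathrm{id}\|_{C^1}\le C\delta$. For every $f\in W^{1,6}(\E_2)$,
\begin{equation}\label{product}
\big\||f|\,|\nabla^2\Theta|\big\|_{L^6(\E_2)}\le C\delta\|f\|_{W^{1,6}(\E_2)}+C\|f\|_{L^\infty(\partial\B)}|z|_1 .
\end{equation}
If $z_j\rightharpoonup z$ in $\X$ and $L_j\to L$, then $\Theta_{z_j,L_j}\to\Theta_{z,L}$ in $C^1$.
\end{lemma}

\begin{proof}
Away from $\partial\B$,
$$\nabla\Theta(x)=I+\int\nabla\bar d_L(x+\lambda x')\,(I+x'\otimes\nabla\lambda)\,\eta(x')\,dx' .$$
Since $\nabla\bar d_L$ is continuous and $\int x'\eta=0$, this expression is continuous across $\partial\B$. It gives the $C^1$ bound, hence the invertibility for small $\delta_0$, and also the convergence statement. The support of $\bar d_L$ lies in $B_{3/4}$, so $\Theta=\mathrm{id}$ outside $B_1$.

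The maps $x\mapsto x+\lambda(x)x'$ are uniformly bi-Lipschitz. Differentiating again and using Minkowski's inequality, we obtain $\|\nabla^2\Theta\|_{L^6(\E)}\le C|z|_1$. On the other hand, in $\E$ the entries of $\nabla\Theta-I$ are sums of terms
$$a(x)\,\lambda(x)^{-3}\int\partial_k\bar d_L(x')\,\eta_1\Big(\frac{x'-x}{\lambda(x)}\Big)dx',\qquad a\in\{1,\partial_i\lambda\},\quad\eta_1\in C_c^\infty(B_1).$$
Differentiating in this form gives $|\nabla^2\Theta|\le C\delta/\lambda$.

Let $m=\|f\|_{L^\infty(\partial\B)}$. The two bounds combine through
$$|f|\,|\nabla^2\Theta|\le m|\nabla^2\Theta|+C\delta\,\frac{(|f|-m)_+}{\lambda} .$$
The function $(|f|-m)_+$ vanishes on $\partial\B$, so Hardy's inequality yields \eqref{product}.
\end{proof}

We split the stress and the determinant into their linear parts and remainders:
$$\mathbb P(z)=\mathbb L(z)+\mathbb N(z),\qquad\mathbb L(z):=\mathbb C\nabla d-\pi I,\qquad\det F=1+\divg d+N_0(z).$$
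The remainders are smooth functions of $(x,\nabla d,\pi)$ that vanish to second order in $(\nabla d,\pi)$. Hence, for $|z|_0\le2\delta$,
\begin{equation}\label{remainder}
\|\mathbb N(z)\|_{L^\infty}\le C\delta^2,\qquad\|\mathbb N(z)\|_{W^{1,6}}+\|N_0(z)\|_{W^{1,6}}\le C\delta|z|_1 .
\end{equation}
Frame indifference implies that $\mathbb P(z)F^T$ is symmetric. It also implies that $\mathbb C$ has symmetric values and vanishes on skew matrices.

We use two classical linear results. For the first, see \cite[Chapter IV]{Galdi} and \cite{AG}. In the second, the weak solution is given by Korn's inequality and, for $\beta=1$, the surjectivity of $\divg:H^1\to L^2$. Its regularity is the $L^p$ theory of \cite{ADN}; see also \cite[Chapter 6]{Ciarlet} and \cite{LeDret}.

\begin{lemma}\label{linear}
{\rm(a)} If $(v,q)\in W^{2,6}(\E_3)\times W^{1,6}(\E_3)$ and $v=0$ on $\partial\E_3$, then
$$\|v\|_{W^{2,6}}+\|q\|_{W^{1,6}}\le C\big(\|\Delta v-\nabla q\|_{L^6}+\|\divg v\|_{W^{1,6}}+\|q\|_{L^2}\big).$$
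Moreover, an $H^1\times L^2$ solution of the Stokes system with force in $L^s$, $\frac32\le s<\infty$, belongs locally to $W^{2,s}\times W^{1,s}$. This holds up to any $C^2$ part of the boundary on which the velocity vanishes.

{\rm(b)} Let $f\in L^6(\B)$, $h\in W^{5/6,6}(\partial\B)$ and $k\in W^{1,6}(\B)$. There are unique $z\in\X$ and $U_0\in\RR$ such that
$$-\divg\mathbb L(z)=f+U_0\ \text{ in }\B,\qquad\mathbb L(z)n=h\ \text{ on }\partial\B,\qquad\beta(\divg d-k)=0\ \text{ in }\B .$$
The operator $\mathcal S(f,h,k):=z$ is linear and bounded into $\X$.
\end{lemma}

\begin{lemma}\label{lefschetz}
Let $\mathscr K$ be a nonempty compact convex subset of a normed space. Let $\mathcal T:\mathscr K\times S^2\to\mathscr K$ and $\omega:\mathscr K\times S^2\to\R^3$ be continuous. Then there is $(k,g)$ with $\mathcal T(k,g)=k$ and $\omega(k,g)\times g=0$.
\end{lemma}

\begin{proof}
The space $\mathscr K\times S^2$ is a compact metric absolute neighborhood retract with the homotopy type of $S^2$. The maps
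$$(k,g)\mapsto\Big((1-t)k+t\,\mathcal T(k,g),\ \frac{g+t\,\omega(k,g)\times g}{|g+t\,\omega(k,g)\times g|}\Big),\qquad0\le t\le1,$$
form a homotopy that starts at the identity. The map at $t=1$ therefore has Lefschetz number $2$. By the Lefschetz theorem \cite{GD}, a continuous self-map of such a space with nonzero Lefschetz number has a fixed point. At that point $\omega\times g$ is both parallel and orthogonal to $g$, so it vanishes.
\end{proof}

\subsection{The approximate problem}\label{sec:app}

Let $\HH$ be the space of solenoidal fields $u\in L^6(\R^3)$ with $\nabla u\in L^2$, normed by $\|\nabla u\|_{L^2}$. Let $\HH_L$ be the subspace of fields that vanish outside $B_L$, and put $\HH_\infty=\HH$.

Fix a ball $D\Subset\B$. For small $\delta_0$, it lies in $\Theta(\B)$ for all the maps of Lemma \ref{ext}. For $u\in\HH$, let $V_u=\xi_u+\omega_u\times y$ be the $L^2(D)$ projection of $u$ onto $\RR$. Then $|\xi_u|+|\omega_u|\le C\|\nabla u\|_{L^2}$. We set
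$$\HH_L(\Theta):=\{\varphi\in\HH_L:\ \varphi=V_\varphi\text{ on }\Theta(\B)\}.$$
Finally, fix a smooth field $Z(y)=\zeta_0(|y|)\,y/|y|^3$, where $\zeta_0=0$ on $[0,2]$ and $\zeta_0=1$ on $[3,\infty)$. Then $\divg Z$ is supported in $\{2\le|y|\le3\}$, $\int\divg Z=4\pi$, and $\nabla Z\in L^{3/2}(\R^3)$.

Let $4\le L<\infty$. By \emph{data} we mean a quadruple
$$(\tilde u,z,G,g)\in\HH_L\times\X\times[0,\infty)\times S^2\quad\text{with }|z|_0\le2\delta .$$
Given data, put $\Theta=\Theta_{z,L}$, $\Omega=\Theta(\E)$ and $\tilde w=\tilde u-V_{\tilde u}$. Let $\varrho$ equal $(\rho/\det\nabla\Theta)\circ\Theta^{-1}$ in $\Theta(\B)$ and $1$ in $\Omega$. We make three constructions.

\medskip
\noindent\textbf{Velocity}: Let $u\in\HH_L(\Theta)$ solve
\begin{equation}\label{weak}
\int_{\R^3}\Big(\nabla u:\nabla\varphi+(\tilde w\cdot\nabla u)\cdot\varphi+\varrho\,(\omega_{\tilde u}\times u)\cdot\varphi\Big)=G\int_{\Theta(\B)}(\varrho-\beta)\,g\cdot\varphi
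\end{equation}
for all $\varphi\in\HH_L(\Theta)$. The second and third terms vanish for $\varphi=u$. By the Lax--Milgram lemma there is a unique solution, and
\begin{equation}\label{energy}
\|\nabla u\|_{L^2}^2=G\int_{\Theta(\B)}(\varrho-\beta)\,g\cdot V_u,\qquad\|\nabla u\|_{L^2}\le C_1G .
\end{equation}

\noindent\textbf{Pressure and loads}: Since $\Omega\cap B_L$ is connected, there is a unique $p\in L^2(\Omega\cap B_L)$ with
\begin{equation}\label{pressure}
-\Delta u+\nabla p=-\tilde w\cdot\nabla u-\omega_{\tilde u}\times u\ \text{ in }\Omega\cap B_L,\qquad\int p\divg Z+\int u\otimes u:\nabla Z=0 .
\end{equation}
This normalization will make the pressure vanish at infinity when $L\to\infty$. Put
$$w=u-V_u,\qquad q=p+\beta G\,g\cdot y,\qquad\hat w=w\circ\Theta,\qquad\hat q=q\circ\Theta,$$
and define
\begin{equation}\label{loads}
b:=\rho\,(Gg-\omega_u\times V_u\circ\Theta)\ \text{ in }\B,\qquad\sigma:=[\mathbb T(u,q)\circ\Theta]\cof\nabla\Theta\,n\ \text{ on }\partial\B .
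\end{equation}
The trace is taken from the side of the liquid. It exists by Proposition \ref{tame} below.

\medskip
\noindent\textbf{Displacement}: Set
\begin{equation}\label{zstar}
z^*:=\mathcal S\big(\divg\mathbb N(z)+\kappa^{-1}b,\ -\mathbb N(z)n+\kappa^{-1}\sigma,\ -N_0(z)\big).
\end{equation}

\begin{definition}\label{def:cor}
A triple $(u,z,g)$ is a solution on a corrected domain, with parameters $(L,G)$, if the data $(u,z,G,g)$ return the same velocity $u$, and
$$z=[z^*]_{cor},\qquad\omega_u\times g=0 .$$
\end{definition}

The rest of this section proves the following result.

\begin{theorem}\label{thm:cor}
Let $4\le L<\infty$.
\begin{enumerate}
\item Every solution on a corrected domain satisfies
\begin{equation}\label{cor:est}
\|\nabla u\|_{L^2}\le C_1G,\qquad\kappa|z|_1\le C(G+G^5).
\end{equation}
\item For every $\overline G>0$ there are $G\in(0,\overline G]$ and a solution on a corrected domain with $|z|_0\le\delta$, such that $G=\overline G$ or $|z|_0=\delta$.
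\end{enumerate}
\end{theorem}

\subsection{Estimate and continuity of the fluid load}

\begin{proposition}\label{tame}
For any data, $(\hat w,\hat q)\in W^{2,6}(\E_3)\times W^{1,6}(\E_3)$. If $K\ge G+\|\nabla\tilde u\|_{L^2}$, then
\begin{equation}\label{tame:est}
\|\hat w\|_{W^{2,6}(\E_2)}+\|\hat q\|_{W^{1,6}(\E_2)}+\|\sigma\|_{W^{5/6,6}(\partial\B)}\le C(K+K^5)+C\|\sigma\|_{L^\infty(\partial\B)}|z|_1 .
\end{equation}
The left-hand side is also bounded by $C(K+K^5)(1+|z|_1^4)$.
\end{proposition}

\begin{proof}
\textit{Step 1: regularity.} The domain $\Omega$ is of class $C^2$, and $w=0$ on $\partial\Omega$. In $\Omega\cap B_L$,
\begin{equation}\label{stokes}
-\Delta w+\nabla q=f:=\beta Gg-\tilde w\cdot\nabla u-\omega_{\tilde u}\times u,\qquad\divg w=0 .
\end{equation}
We have $\tilde w\in L^6_{loc}$. Lemma \ref{linear}(a) and the Sobolev embedding show, in turn, that $f$ is locally in $L^{3/2},L^2,L^3,L^4$ and $L^6$, up to $\partial\Omega$. Therefore
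$$\Phi(r):=\|\hat w\|_{W^{2,6}(\E_r)}+\|\hat q\|_{W^{1,6}(\E_r)}$$
is finite for $2\le r\le3$. We use no constants from this step.

\textit{Step 2: low norms.} By \eqref{energy} and \eqref{pressure}, $\|\nabla p\|_{H^{-1}(\Omega\cap B_3)}\le C(K+K^2)$. Let $\hat p=p\circ\Theta$, and let $c$ be its mean over $\E_3$. For $\varphi\in H_0^1(\E_3)$,
$$\int_{\E_3}(\hat p-c)\cof\nabla\Theta:\nabla\varphi=\int_{\Omega\cap B_3}p\divg(\varphi\circ\Theta^{-1}).$$
Choose $\varphi$ with $\divg\varphi=\hat p-c$ and $\|\varphi\|_{H^1}\le C\|\hat p-c\|_{L^2}$. Since $|\cof\nabla\Theta-I|\le C\delta$, we get $\|\hat p-c\|_{L^2}\le C(K+K^2)$. The normalization in \eqref{pressure} gives the same bound for $|c|$. Together with \eqref{energy}, this proves
\begin{equation}\label{low}
\|\hat w\|_{H^1(\E_3)}\le CK,\qquad\|\hat q\|_{L^2(\E_3)}\le C(K+K^2).
\end{equation}

\textit{Step 3: values at the wall.} Let $\nu$ be the unit normal of $\partial\Omega$ that points into the liquid. On $\partial\Omega$ we have $\nabla w=a\otimes\nu$ with $a=\partial_\nu w$, and $a\cdot\nu=\divg w=0$. As $\mathbb Du=\mathbb Dw$, it follows that
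$$\mathbb T(u,q)\nu=a-q\nu,\qquad|\mathbb T(u,q)\nu|^2=|\nabla w|^2+q^2 .$$
The vector $\cof\nabla\Theta\,n$ is parallel to $\nu\circ\Theta$ and has length close to one. Hence
\begin{equation}\label{wall}
\|\nabla\hat w\|_{L^\infty(\partial\B)}+\|\hat q\|_{L^\infty(\partial\B)}\le C\|\sigma\|_{L^\infty}.
\end{equation}
Recall that $\nabla^2\Theta=0$ outside $B_1$. From \eqref{product} and \eqref{wall} we obtain
\begin{equation}\label{key}
\big\|(|\nabla\hat w|+|\hat q|)\,|\nabla^2\Theta|\big\|_{L^6(\E_3)}\le C\delta\,\Phi(2)+C\|\sigma\|_{L^\infty}|z|_1 .
\end{equation}

\textit{Step 4: high norms.} The chain rule applied to \eqref{stokes} gives $|\divg\hat w|\le C\delta|\nabla\hat w|$ and
$$|\Delta\hat w-\nabla\hat q|+|\nabla\divg\hat w|\le|f\circ\Theta|+C\delta\big(|\nabla^2\hat w|+|\nabla\hat q|\big)+C|\nabla^2\Theta||\nabla\hat w| .$$
Let $2\le r<s\le3$. Take $\zeta\in C_c^\infty(B_s)$ with $\zeta=1$ on $B_r$ and $|\nabla^i\zeta|\le C(s-r)^{-i}$ for $i\le2$. We apply Lemma \ref{linear}(a) to $(\zeta\hat w,\zeta\hat q)$ and use \eqref{key}:
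\begin{equation}\label{nested}
\Phi(r)\le C\delta\,\Phi(s)+C\|\sigma\|_{L^\infty}|z|_1+C\|f\circ\Theta\|_{L^6(\E_s)}+\frac{C}{(s-r)^2}\big(\|\hat w\|_{W^{1,6}(\E_s)}+\|\hat q\|_{L^6(\E_s)}\big).
\end{equation}
On $\E_s$, uniformly in $s\in[2,3]$, we have the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|v\|_{L^6}\le C\|v\|_{W^{1,6}}^{1/2}\|v\|_{L^2}^{1/2},\qquad\|v\|_{L^\infty}\le C\|v\|_{W^{1,6}}^{3/4}\|v\|_{L^2}^{1/4}.
\end{equation}
By \eqref{low}, the last bracket in \eqref{nested} is at most $C\Phi(s)^{1/2}(K+K^2)^{1/2}$. Since $\|\tilde w\|_{L^6(B_3)}\le CK$ and $|\nabla u|\le|\nabla w|+CK$, also
$$\|f\circ\Theta\|_{L^6(\E_s)}\le C(K+K^2)+CK\|\nabla\hat w\|_{L^\infty(\E_s)}\le C(K+K^2)+CK^{5/4}\Phi(s)^{3/4}.$$
For small $\delta_0$, Young's inequality now gives
$$\Phi(r)\le\tfrac1{32}\Phi(s)+C(s-r)^{-4}(K+K^5)+C\|\sigma\|_{L^\infty}|z|_1 .$$
We iterate along $r_i=3-2^{-i}$, $i\ge0$. The resulting series converges and $\Phi(3)$ is finite. So $\Phi(2)$ is bounded by the right-hand side of \eqref{tame:est}.

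\textit{Step 5: the traction.} With $A=(\nabla\Theta)^{-1}$ we have $\sigma=\mathbb Sn$, where
$$\mathbb S=\big(\nabla\hat w\,A+(\nabla\hat w\,A)^T-\hat qI\big)\cof\nabla\Theta .$$
By \eqref{key}, $\|\mathbb S\|_{W^{1,6}(\E_2)}\le C\Phi(2)+C\|\sigma\|_{L^\infty}|z|_1$. The trace theorem completes the proof of \eqref{tame:est}. Finally, \eqref{low} and \eqref{GN} give $\|\sigma\|_{L^\infty}\le C\Phi(2)^{3/4}(K+K^2)^{1/4}$. Inserting this in \eqref{tame:est} and applying Young's inequality proves the last assertion.
\end{proof}

The next lemma serves both for the fixed point argument and for the limit $L\to\infty$. When $L=\infty$, the test functions in \eqref{weak} are understood to have compact support, and $p$ is only required to be locally square integrable.

\begin{lemma}\label{conv}
Let $(\tilde u_j,z_j,G_j,g_j)$ be data at level $L_j$, where either $L_j=L$ for all $j$ or $L_j\to L=\infty$. Suppose that $\tilde u_j\rightharpoonup\tilde u$ in $\HH$, $z_j\rightharpoonup z$ in $\X$ and $(G_j,g_j)\to(G,g)$. Then, along a subsequence,
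$$u_j\rightharpoonup u\ \text{ in }\HH,\qquad b_j\to b,\ \ \sigma_j\to\sigma\ \text{ in }L^\infty,\qquad z_j^*\rightharpoonup z^*\ \text{ in }\X .$$
Here $u\in\HH_L(\Theta)$, and there is a pressure $p$ such that \eqref{weak} and \eqref{pressure}--\eqref{zstar} hold for the limit data, with $(\hat w,\hat q)\in W^{2,6}(\E_2)\times W^{1,6}(\E_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{ext}, $\Theta_j\to\Theta$ in $C^1$. By \eqref{energy}, a subsequence of $u_j$ converges weakly to some $u\in\HH_L$. Both $u_j$ and $\tilde u_j$ converge strongly in $L^4_{loc}$, and their rigid projections converge. Each compact subset of $\Theta(\B)$ lies in $\Theta_j(\B)$ for large $j$. Thus $u\in\HH_L(\Theta)$.

Let $\varphi\in\HH_L(\Theta)$ have compact support and be rigid in a neighborhood of $\Theta(\overline\B)$. It is an admissible test function for large $j$. We may pass to the limit in \eqref{weak}, after writing the integrals of $\varrho_j$ over $\Theta_j(\B)$ as integrals of $\rho$ over $\B$.

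Such test functions are dense. Indeed, let $\varphi\in\HH_L(\Theta)$ vanish outside $B_R$, where $R\in[4,L]$ is finite. Subtract from it a smooth solenoidal field that is supported in $B_2$ and equals $V_\varphi$ on $B_1$. The difference is a solenoidal element of $H_0^1(\Omega\cap B_R)$. This domain is bounded and Lipschitz, so the difference is an $H^1$ limit of solenoidal fields in $C_c^\infty(\Omega\cap B_R)$. This proves \eqref{weak}, and we define $p$ by \eqref{pressure}.

By \eqref{low} and the last assertion of Proposition \ref{tame}, $\hat q_j$ is bounded in $L^2(\E_3)$ and $(\hat w_j,\hat q_j)$ is bounded in $W^{2,6}(\E_2)\times W^{1,6}(\E_2)$. The limit of $\hat w_j$ is $\hat w$, since $u_j\to u$ in $L^4_{loc}$ and $\Theta_j\to\Theta$ in $C^1$. Any weak limit of $p_j$ satisfies the equation in \eqref{pressure} on $\Omega\cap B_3$. It also satisfies the normalization, because $u_j\otimes u_j\rightharpoonup u\otimes u$ in $L^3(\R^3)$. So the limit of $\hat q_j$ is $\hat q$.

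By compact embedding, $\nabla\hat w_j$ and $\hat q_j$ converge uniformly on $\overline{\E_2}$. Hence $\sigma_j\to\sigma$ uniformly, and weakly in $W^{5/6,6}$. The convergence of $b_j$ is immediate from \eqref{loads}. The remainders $\mathbb N(z_j)$ and $N_0(z_j)$ converge uniformly, and weakly in $W^{1,6}$. Since $\mathcal S$ is bounded and linear, $z_j^*\rightharpoonup z^*$.
\end{proof}

\subsection{Solving the approximate problem}

We now prove Theorem \ref{thm:cor}.

\medskip
\noindent\textbf{Uniform estimates}: Take any data and any $K\ge G+\|\nabla\tilde u\|_{L^2}$. Write $[z^*]_{cor}=\theta z^*$ with $0<\theta\le1$. The boundary condition in \eqref{zstar}, multiplied by $\theta$, reads
$$\theta\kappa^{-1}\sigma=\mathbb L([z^*]_{cor})n+\theta\,\mathbb N(z)n .$$
The correction thus bounds the rescaled traction:
$$\theta\kappa^{-1}\|\sigma\|_{L^\infty}\le C\delta .$$
We also have $\|b\|_{L^\infty}\le C(K+K^2)$. Lemma \ref{linear}(b), \eqref{remainder} and \eqref{tame:est} give
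$$|[z^*]_{cor}|_1\le C\delta|z|_1+C\theta\kappa^{-1}\big(K+K^5+\|\sigma\|_{L^\infty}|z|_1\big)\le C_2\delta|z|_1+C_2\kappa^{-1}(K+K^5).$$
We require $C_2\delta_0\le\frac12$, so that
\begin{equation}\label{half}
|[z^*]_{cor}|_1\le\tfrac12|z|_1+C_2\kappa^{-1}(K+K^5).
\end{equation}
For a solution on a corrected domain, the left-hand side equals $|z|_1$, and \eqref{energy} allows the choice $K=(1+C_1)G$. This proves \eqref{cor:est}.

\medskip
\noindent\textbf{The operator}: Given $\overline G$, put $\overline K=(1+C_1)\overline G$ and $M=2C_2\kappa^{-1}(\overline K+\overline K^5)$. Define
$$\mathscr K:=\{\tilde u\in\HH_L:\|\nabla\tilde u\|_{L^2}\le C_1\overline G\}\times\{z\in\X:|z|_0\le2\delta,\ |z|_1\le M\}\times[0,\overline G]$$
and
$$\mathcal T(\tilde u,z,G,g):=\big(u,\ [z^*]_{cor},\ G^*\big),\qquad G^*:=\min\big\{\overline G,\ (G+\delta-|z|_0)_+\big\}.$$
By \eqref{energy} and \eqref{half}, $\mathcal T$ maps $\mathscr K\times S^2$ into $\mathscr K$.

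\medskip
\noindent\textbf{Compactness and continuity}: The set $\mathscr K$ is convex. It is compact in the norm $\|\tilde u\|_{L^2(B_L)}+|z|_0+|G|$. For sequences in $\mathscr K$, convergence in this norm is equivalent to weak convergence in $\HH\times\X\times\R$. For $L<\infty$, the objects in Section \ref{sec:app} are uniquely determined by the data. Lemma \ref{conv} therefore shows that $u$, $\omega_u$ and $z^*$ depend continuously on the data in these norms. The correction \eqref{cor} is continuous in $|\cdot|_0$, so $\mathcal T$ is continuous.

\medskip
\noindent\textbf{The fixed point}: Lemma \ref{lefschetz} provides a solution on a corrected domain with $G^*=G$. If $G=0$, then $z=0$ by \eqref{cor:est}, and so $G^*=\min\{\overline G,\delta\}>0$, a contradiction. Thus $G>0$. If $|z|_0>\delta$, then $G^*<G$. If $|z|_0<\delta$ and $G<\overline G$, then $G^*>G$. Both cases are excluded, which proves Theorem \ref{thm:cor}.\qed

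\section{Existence of a steady fall: Proof of Theorem \ref{main}}

\subsection{Removing the correction}

Let $(u,z,g)$ be a solution on a corrected domain with $|z|_0\le\delta$. An active correction would give $|z|_0=2\delta$. Hence $z=z^*$. By the definition of $\mathcal S$, this means that for some $U_0\in\RR$
\begin{equation}\label{mult}
-\kappa\divg\mathbb P(z)=b+\kappa U_0,\qquad\kappa\,\mathbb P(z)n=\sigma,\qquad\beta(\det F-1)=0 .
\end{equation}

Next we derive the balance of forces and torques. Let $U\in\RR$, and use in \eqref{weak} a solenoidal $\varphi\in C_c^\infty(B_2)$ that equals $U$ on $B_1$. We have
$$\int_{\R^3}\nabla u:\nabla\varphi=\int_\Omega\mathbb T(u,p):\nabla\varphi=-\int_{\partial\Omega}\mathbb T(u,p)\nu\cdot U-\int_\Omega\divg\mathbb T(u,p)\cdot\varphi .$$
By \eqref{pressure} the integrals over $\Omega$ cancel in \eqref{weak}. Since $\tilde w=w=0$ on $\Theta(\B)$, what remains is
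$$\int_{\partial\Omega}\mathbb T(u,p)\nu\cdot U-\beta G\int_{\Theta(\B)}g\cdot U+\int_\B b\cdot U\circ\Theta=0 .$$
The divergence theorem gives $\int_{\Theta(\B)}g\cdot U=\int_{\partial\Omega}(g\cdot y)\,U\cdot\nu$. After a change of variables,
\begin{equation}\label{balance}
\int_\B b\cdot U\circ\Theta+\int_{\partial\B}\sigma\cdot U\circ\Theta=0\qquad\text{for all }U\in\RR .
\end{equation}
Take $U=g$. Since $\omega_u$ is parallel to $g$, we have $b\cdot g=\rho G$. By \eqref{mult}, $|\sigma|\le C\kappa\delta$. Therefore
\begin{equation}\label{upper}
G\le C_3\kappa\delta .
\end{equation}

Let $\mathscr G_L$ be the set of $G$ for which there is a solution on a corrected domain with $|z|_0=\delta$. Applying Theorem \ref{thm:cor} with $\overline G>C_3\kappa\delta$ shows that $\mathscr G_L$ is not empty. Put $G_L=\inf\mathscr G_L$. By \eqref{upper} and \eqref{cor:est},
\begin{equation}\label{GL}
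C_3^{-1}G_L\le\kappa\delta\le C(G_L+G_L^5).
\end{equation}
If $0<\overline G<G_L$, the alternative $|z|_0=\delta$ in Theorem \ref{thm:cor} cannot occur. In that case there is a solution with $G=\overline G$ and $|z|_0\le\delta$.

\subsection{Limit $L\to\infty$}

By \eqref{GL} we can choose $L_j\to\infty$ such that $G_{L_j}\to G_*\in(0,\infty)$. This number satisfies item 3 of Theorem \ref{main}.

Let $G\in(0,G_*]$. If $G<G_*$, then for large $j$ we take solutions with parameters $(L_j,G)$ and $|z_j|_0\le\delta$. If $G=G_*$, we take solutions with parameters $(L_j,G_j)$, where $G_j\to G_*$ and $|z_j|_0=\delta$. By \eqref{cor:est} we may assume that $u_j\rightharpoonup u$ in $\HH$, $z_j\rightharpoonup z$ in $\X$ and $g_j\to g$. Then $|z_j|_0\to|z|_0$. So the limit satisfies \eqref{main:est}, and $|z|_0=\delta$ if $G=G_*$.

Put $V=V_u$ and $\omega=\omega_u$. Condition \eqref{orient} passes to the limit. We apply Lemma \ref{conv} with $\tilde u_j=u_j$ and $z_j^*=z_j$. It shows that \eqref{weak}, \eqref{pressure}, \eqref{mult} and \eqref{balance} hold with $\tilde u=u$ and $L=\infty$. Now $\Theta=\chi$ on $\overline\B$, so $\chi$ is an orientation preserving embedding, and \eqref{cases}--\eqref{coupling} hold.

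The map $\Theta$ is a $C^1$ diffeomorphism and belongs to $W^{2,6}(\E_2)$. Hence the regularity of $(\hat w,\hat q)$ transfers to $(u,p)$ in $\Omega\cap B_2$. Outside $\overline{B_1}$ the same regularity follows from the interior bootstrap in Step 1 of Proposition \ref{tame}. It remains to prove that $U_0=0$, which gives \eqref{solid}, and that $p\in L^3(\Omega)$.

\medskip
\noindent\textbf{The rigid load vanishes}: For $U\in\RR$ we have $\mathbb P(z):\nabla(U\circ\chi)=\mathbb P(z)F^T:\nabla U=0$, because $\mathbb P(z)F^T$ is symmetric and $\nabla U$ is skew. Testing \eqref{mult} with $U\circ\chi$ and using \eqref{balance}, we find $\int_\B U_0\cdot U\circ\chi=0$. For $U=U_0$ this gives
$$0=\int_\B|U_0|^2+\int_\B U_0\cdot(\nabla U_0)d\ge(1-C\delta)\int_\B|U_0|^2 ,$$
since all norms on $\RR$ are equivalent. Thus $U_0=0$ for small $\delta_0$.

\medskip
\noindent\textbf{The pressure at infinity}: By the Calder\'on--Zygmund theorem there is $P\in L^3(\R^3)$, with $\nabla P\in L^{3/2}$, such that $-\Delta P=\divg\divg(u\otimes u)$. Consider the distribution
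$$Y:=\Delta u+(V\cdot\nabla u-\omega\times u)-(u\cdot\nabla u+\nabla P).$$
Each of its three terms is solenoidal in all of $\R^3$. For $|y|>1$ we have $Y=\nabla(p-P)$, so $p-P$ and $Y$ are harmonic there. For large $|y|$, average $Y$ against a radial mollifier of radius $|y|/2$ centered at $y$. The bounds $u\in L^6$, $\nabla u\in L^2$ and $\nabla P\in L^{3/2}$ give $Y(y)=O(|y|^{-1/2})$. Expanding in spherical harmonics, we obtain
$$p-P=c_0+c_1|y|^{-1}+O(|y|^{-2}),$$
where the remainder has zero mean on spheres.

Testing $\divg Y=0$ with a radial cutoff that equals one on $B_2$ gives $c_1=0$. Next, $Z=\nabla\phi$ for a smooth radial function $\phi$ that equals $-1/|y|$ for $|y|\ge3$. We may test the equation for $P$ with $\phi$, since $\nabla^2\phi$ is an $L^{3/2}$ limit of Hessians of test functions. This yields $\int P\divg Z+\int u\otimes u:\nabla Z=0$. Comparison with \eqref{pressure} gives $4\pi c_0=\int(p-P)\divg Z=0$. Hence $p\in L^3(\Omega)$.

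This proves items 1--3. Finally, take $\delta=\delta_0$. If $\kappa\ge\kappa_0(G)$, item 3 gives $G+G^5\le G_*+G_*^5$. So $G\le G_*$, and the proof of Theorem \ref{main} is complete.\qed

\subsection{Proof of Proposition \ref{limits}}

For the first assertion, \eqref{main:est} gives $|z|_1\to0$. The fields $u$, extended by $V$ to the body, are bounded in $\HH$. The first three paragraphs of the proof of Lemma \ref{conv} apply. They show that a weak limit is rigid on $\B$ and satisfies \eqref{weak} with $\Theta=\mathrm{id}$ and $\tilde u=u$. Together with \eqref{orient}, this is the weak formulation of the rigid problem.

For the second assertion, suppose that $|\xi|+|\omega|\le R$. We show that $G$ is bounded in terms of $R$. Let $\varepsilon\in(0,1)$ and $\ell(y)=\operatorname{dist}(y,\chi(\B))$. Hopf's cutoff \cite[Section III.6]{Galdi} is a function $0\le\gamma\le1$ that equals one near $\chi(\overline\B)$, vanishes for $\ell\ge\varepsilon$, and satisfies $|\nabla\gamma|\le\varepsilon/\ell$ and $\|\gamma\|_{C^2}\le C_\varepsilon$. It is built from the regularized distance, so $C_\varepsilon$ does not depend on $\chi$.

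Let $\Psi$ be a polynomial field, linear in $(\xi,\omega)$, with $\curl\Psi=V$. Put $\varphi=\curl(\gamma\Psi)$. Then $\varphi=V$ on the body and $|\varphi|\le CR\varepsilon/\ell$ in $\Omega$. Hardy's inequality, transported by $\Theta$, gives $\|(u-V)/\ell\|_{L^2(\Omega\cap B_2)}\le C\|\nabla u\|_{L^2}$.

By weak lower semicontinuity, the identity in \eqref{energy} survives the limit $L\to\infty$ with ``$\le$'' in place of ``$=$''. Its right-hand side is the right-hand side of \eqref{weak} for this $\varphi$. Therefore
$$\|\nabla u\|_{L^2}^2\le CR\varepsilon\|\nabla u\|_{L^2}^2+C_\varepsilon(R+R^2)\|\nabla u\|_{L^2}.$$
Choosing $CR\varepsilon\le\frac12$ bounds $\|\nabla u\|_{L^2}$ in terms of $R$.

Finally, use in \eqref{weak} a solenoidal field in $C_c^\infty(B_2)$ that equals $g$ on $B_1$ and depends linearly on $g$. Since $\beta|\chi(\B)|=\beta|\B|$, we obtain
$$G\,\Big|\int_\B\rho-\beta|\B|\Big|\le C\big(\|\nabla u\|_{L^2}+\|\nabla u\|_{L^2}^2\big).$$
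So $G$ is bounded in terms of $R$, as claimed.\qed

\end{document}
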